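\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sol}{\mathcal S}

\title{The number of terms of high powers of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least number of terms of the $l$-th power of a complex polynomial with $t$ terms is asymptotic to $(t-1)l$ as $l$ tends to infinity, with a power saving in the error term. This settles the asymptotic form of the problem of R\'enyi and Erd\H{o}s for high powers. We also describe the polynomials whose $l$-th power has $O(l)$ terms.
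\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a polynomial in one variable over a field of characteristic zero. Its support $\supp f$ is the set of exponents of its nonzero terms, and we write $T(f)$ for the number of these terms. For integers $l,t\geqslant2$, put
\[Q_l(t):=\min\{T(f^l)\,:\,T(f)=t\}.\]
The degree of $f$ is not restricted here. If the coefficients of $f$ are positive real numbers, then $\supp f^l$ is the $l$-fold sumset of $\supp f$, so $f^l$ has at least $(t-1)l+1$ terms. Equality holds for $1+x+\cdots+x^{t-1}$. The problem is to decide how far cancellation can bring the number of terms below this value.

The question goes back to R\'enyi \cite{Renyi} and Erd\H{o}s \cite{Erdos}. Erd\H{o}s proved that $Q_2(t)=O(t^{1-c})$ for some $c>0$. Verdenius \cite{Verdenius} treated squares and cubes, and Coppersmith and Davenport \cite{CD} obtained a bound of the same shape for each fixed $l$. Thus massive cancellation occurs for every exponent.

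Lower bounds are harder to obtain. A lemma of Haj\'os \cite{Hajos} says that a polynomial with a nonzero root of multiplicity $l$ has at least $l+1$ terms, so $Q_l(t)\geqslant l+1$. Schinzel \cite{Schinzel} proved the conjecture of R\'enyi and Erd\H{o}s that $Q_l(t)$ tends to infinity with $t$, in the form
\[Q_l(t)\geqslant l+1+\frac1{\log2}\log\Big(1+\frac{\log(t-1)}{l\log(4l)-\log l}\Big).\]
Schinzel and Zannier \cite{SZ} later showed that
\[Q_l(t)\geqslant2+\frac{\log(t-1)}{\log(4l)}.\]
More recent work on factors and roots of sparse polynomials, such as \cite{CS,HCQG}, concerns polynomials of bounded degree in many variables. For fixed $t$ and large $l$, the estimates above give only $Q_l(t)\geqslant(1+o(1))l$, whatever the value of $t$. We know of no earlier general bound with a leading coefficient that grows with $t$.

The main result of this article determines the leading coefficient.

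\begin{theo}\label{Thm:main}
Let $t\geqslant2$. For all sufficiently large $l$,
\[(t-1)l+1-8(t-1)^2\,l^{\,1-2^{1-t}}\leqslant Q_l(t)\leqslant(t-1)l+1,\]
and the support of every polynomial attaining $Q_l(t)$ is an arithmetic progression. In particular, $Q_l(t)/l\to t-1$ as $l\to\infty$.
\end{theo}

This concerns high powers only. The order of growth of $Q_l(t)$ for fixed $l$ and $t\to\infty$, in particular for squares, is not determined here, and we do not improve on \cite{SZ} in that range.

Theorem \ref{Thm:main} follows from two statements in which the number of terms of $f$ does not appear. If $f$ has support $A$ with $|A|\geqslant2$, define its \emph{reduced degree} by
\[n(f):=\frac{\max A-\min A}{\gcd(A-A)}.\]
It is the least degree of a polynomial $p$ such that $f=x^ap(x^b)$ for some $a\geqslant0$ and $b\geqslant1$. One has $T(f^l)\leqslant n(f)l+1$. Also $n(f)\geqslant T(f)-1$, with equality exactly when $A$ is an arithmetic progression.

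\begin{theo}\label{Thm:inverse}
For every real number $\sigma\geqslant1$ there is an effectively computable integer $l_0(\sigma)$ with the following property. If $l\geqslant l_0(\sigma)$ and $f$ is any polynomial with $T(f)\geqslant2$ and $T(f^l)\leqslant\sigma l$, then $n(f)\leqslant\sigma$.
\end{theo}

\begin{theo}\label{Thm:explicit}
Let $f$ be a polynomial of reduced degree $n$. For every $l\geqslant1$,
\[T(f^l)\geqslant nl+1-8n^2\,l^{\,1-2^{-n}}.\]
\end{theo}

The main point of Theorem \ref{Thm:inverse} is its uniformity: $l_0(\sigma)$ does not depend on the degree, the number of terms or the coefficients of $f$. Together, the two theorems show that for an arbitrary sequence $(f_l)$ of polynomials, every finite limit point of $T(f_l^{\,l})/l$ is an integer.

The proofs use the linear recurrence with polynomial coefficients that the coefficients of $f^l$ satisfy. For a single infinite sequence satisfying such a recurrence, B\'ezivin \cite{Bezivin} and Methfessel \cite{Methfessel} showed that the zero set consists of finitely many arithmetic progressions and a set of density zero. Our argument is modelled on results of this kind, especially on the descending chain argument of Bell, Ghioca and Tucker \cite{BGT}. These results do not apply directly, because our sequence is finite, it changes with $l$, and the order of its recurrence is unbounded.

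We proceed in three steps. First, when $f^l$ is sparse, a dimension count replaces the natural recurrence by one with a bounded number of terms. Second, we treat the position in the sequence as an indeterminate, as in the algebraic Mellin transform of Loeser and Sabbah \cite{LS}. A pattern of zeros that occurs often then gives a nonzero space of generic solutions. The dimension of this space is bounded by the sparsity, independently of the order of the recurrence, and a pigeonhole argument makes it invariant under a translation. Third, we compute all generic solutions and show that such an invariant space contains a sequence with no zero entry.

The article is organized as follows. Section \ref{Sec:gaps} contains two elementary facts about supports. In Section \ref{Sec:sparse} we construct the sparse recurrence, and in Section \ref{Sec:generic} we study its generic solutions. Theorem \ref{Thm:explicit} is proved in Section \ref{Sec:explicit}. The last section proves Theorems \ref{Thm:inverse} and \ref{Thm:main}, and extends the former to several variables.

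\section{Gaps and residue classes}\label{Sec:gaps}

The coefficients of a polynomial in characteristic zero generate a field that embeds in $\C$, so we work over $\C$. Replacing $x^ap(x^b)$ by $p$ changes neither the reduced degree nor the number of terms of any power. Until the end of the proof of Theorem \ref{Thm:inverse}, we therefore assume that
\[f(0)\neq0,\qquad\gcd(\supp f)=1,\qquad\deg f=n\geqslant1,\]
so that $n(f)=n$. We write
\[g=f^l=\sum_{e\in\Z}g_ex^e,\qquad E=\supp g,\qquad\theta=x\frac{d}{dx}.\]
All intervals below are intervals of integers.

\begin{lemm}\label{Lem:gap}
Let $p$ be a nonzero polynomial with at most $r$ distinct nonzero roots. Then two consecutive elements of $\supp p$ differ by at most $r$.
\end{lemm}

\begin{proof}
Write $\theta p/p=k/h$, where $h$ and $k$ are polynomials of degree at most $r$. Let $a<b$ be consecutive elements of $\supp p$. Write $p=p_1+p_2$, where $p_1$ collects the terms of degree at most $a$. Then
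\[h\,\theta p_1-kp_1=-(h\,\theta p_2-kp_2).\]
The left side has degree at most $a+r$, and the right side is divisible by $x^b$. If $b>a+r$, both sides vanish. Then $p_1/p$ is constant, which is impossible.
\end{proof}

The proof of the next lemma is the classical Wronskian argument for sums of powers; see Newman and Slater \cite{NS}.

\begin{lemm}\label{Lem:classes}
For every integer $d\geqslant1$, the set $E$ meets at least $\min(d,\sqrt l\,)$ residue classes modulo $d$.
\end{lemm}

\begin{proof}
Suppose that $E$ meets exactly $N<d$ classes. The $d$ polynomials $f(\zeta x)$ with $\zeta^d=1$ are pairwise non-proportional, because $f(0)\neq0$ and $\gcd(\supp f)=1$. Their $l$-th powers lie in the $N$-dimensional space spanned by the parts of $g$ supported on the individual classes. So there is a minimal linear relation among $M$ of these powers, with $2\leqslant M\leqslant N+1$. After removing a common factor, it reads
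\[c_1f_1^l+\cdots+c_Mf_M^l=0,\]
where the $f_i$ have no common root. Put $d_i=\deg f_i$, and number the $f_i$ so that $d_M$ is the largest degree. Then $d_M>0$.

We claim that $l\leqslant M(M-2)$. We may assume $l>M-2$. The Wronskians of any $M-1$ of the $f_i^l$ are nonzero constant multiples of one nonzero polynomial $W$. In such a determinant, the column of $f_j^l$ is divisible by $f_j^{l-M+2}$. At a given point of $\C$, we compute $W$ by omitting some $f_i$ that does not vanish there. This shows that $(f_1\cdots f_M)^{l-M+2}$ divides $W$. Omitting $f_M$ to bound the degree of $W$, we obtain
\[(l-M+2)\sum_id_i\leqslant\deg W\leqslant l\sum_id_i-ld_M.\]
Hence $ld_M\leqslant(M-2)\sum_id_i\leqslant M(M-2)d_M$, which proves the claim. It follows that $l\leqslant N^2-1$.
\end{proof}

\section{A sparse differential equation}\label{Sec:sparse}

The polynomial $g$ satisfies $f\,\theta g=l\,g\,\theta f$, but $f$ may have many terms. We show that when $g$ is sparse, it also satisfies a first order equation with sparse coefficients.

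\begin{prop}\label{Pro:sparse}
For every $\sigma\geqslant1$ there is an integer $\tau=\tau(\sigma)$ with the following property. If $l\geqslant6$ and $|E|\leqslant\sigma l$, then there are polynomials $u$ and $v$ such that
\[u\,\theta f=vf,\qquad u(0)\neq0,\qquad\deg u\leqslant2n,\qquad|\supp u\cup\supp v|\leqslant\tau.\]
\end{prop}

\begin{proof}
The interval $[0,ln)$ contains $\lfloor l/6\rfloor\geqslant l/12$ disjoint intervals of length $6n$. One of them, say $W=[w,w+6n)$, contains at most $12\sigma$ elements of $E$. Put $D=(E\cap W)-(E\cap W)$, so that $|D|\leqslant144\sigma^2$. Consider the graph on $J=[0,2n]$ in which two integers are adjacent when their difference lies in $D$. In any subgraph, a ball of radius $\rho$ has at most $(\rho+1)^{|D|}$ elements.

We cut this graph into small pieces by the usual ball growing procedure (see for instance \cite{Awerbuch}). Choose a vertex, and let $B_\rho$ be the ball of radius $\rho$ around it. Take the least $\rho\geqslant0$ with $|B_{\rho+1}|\leqslant\frac54|B_\rho|$. Then
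\[(5/4)^\rho\leqslant|B_\rho|\leqslant(\rho+1)^{144\sigma^2},\]
so $|B_\rho|$ is at most an integer $\tau$ depending only on $\sigma$. Declare $B_\rho$ to be a piece, discard $B_{\rho+1}\setminus B_\rho$, and repeat in the graph induced on the remaining vertices. At the end, at most $(2n+1)/5$ vertices have been discarded. The others are divided into pieces of size at most $\tau$, and no edge joins two different pieces.

Now consider the pairs $(pf,\,p\,\theta f)$ with $\deg p\leqslant n$. They form a space of dimension $n+1$. Requiring both entries to have zero coefficient at every discarded vertex imposes at most $2(2n+1)/5<n+1$ linear conditions. So some $p\neq0$ satisfies them. Choose a piece that meets $\supp(pf)$. Let $u\neq0$ and $v$ be the parts of $pf$ and $p\,\theta f$ supported on this piece.

Let $k\in[w+2n,w+6n)$, and consider the coefficient of $x^k$ in the identity
\[(pf)\,\theta g-l\,(p\,\theta f)\,g=0.\]
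It involves the coefficients of $pf$ and $p\,\theta f$ only at indices $a\in J$ with $k-a\in E$. For these indices we have $k-a\in W$, so any two of them are adjacent. Those that are not discarded therefore lie in a single piece. It follows that the coefficient of $x^k$ vanishes in
\[u\,\theta g-l\,vg=l\,f^{l-1}\Delta,\qquad\text{where }\Delta=u\,\theta f-vf.\]

Suppose that $\Delta\neq0$. Since $\deg\Delta\leqslant3n$, the polynomial $f^{l-1}\Delta$ has at most $4n$ distinct nonzero roots. Its order at $0$ is at most $3n<w+6n$, and its degree is at least $(l-1)n\geqslant w+2n$. So its support avoids $[w+2n,w+6n)$ and has elements on both sides of this interval. This contradicts Lemma \ref{Lem:gap}. Hence $u\,\theta f=vf$. Finally, $v/u=\theta f/f$ is regular at $0$, so we can divide $u$ and $v$ by a common power of $x$ to obtain $u(0)\neq0$.
\end{proof}

\section{Generic solutions of the recurrence}\label{Sec:generic}

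In this section, $u=\sum u_ax^a$ and $v=\sum v_ax^a$ are any polynomials with $u(0)\neq0$ and $u\,\theta f=vf$. Put $\nu=\deg u$. The identity $v/u=\theta f/f$ shows that $v_0=0$, $\deg v=\nu$ and $v_\nu=nu_\nu$. It also shows that every root of $f$ is a root of $u$, so $\nu\geqslant1$. At a root of $u$ of multiplicity $\mu$, the polynomial $v$ vanishes to order at least $\mu-1$.

The equation $u\,\theta g=l\,vg$ is equivalent to
\begin{equation}\label{Equ:rec}
\sum_{a=0}^\nu\big(u_a(k-a)-lv_a\big)\,g_{k-a}=0\qquad(k\in\Z).
\end{equation}
Let $X$ be an indeterminate. Denote by $\Sol$ the $\C(X)$-vector space of sequences $y=(y_j)_{j\in\Z}$ in $\C(X)$ such that
\begin{equation}\label{Equ:gen}
\sum_{a=0}^\nu\big(u_a(X+k-a)-lv_a\big)\,y_{k-a}=0\qquad(k\in\Z).
\end{equation}
For an integer $m$, the sequence $(g_{m+j})_j$ satisfies \eqref{Equ:gen} with $X=m$. The two extreme coefficients in \eqref{Equ:gen} are nonzero in $\C(X)$. Hence $\dim\Sol=\nu$, and any $\nu$ consecutive entries form a system of coordinates on $\Sol$.

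We shall use the linear form and the translation operator
\[\lambda(y)=\sum_{a=0}^\nu u_ay_{-a},\qquad(Sy)_j(X)=y_{j+1}(X-1).\]
The value of $\lambda$ on $(g_{m+j})_j$ is the coefficient of $x^m$ in $ug$. The operator $S$ preserves $\Sol$ and satisfies $S(cy)=c(X-1)\,Sy$ for $c\in\C(X)$.

\begin{defi}
Let $I$ be a finite interval containing $[-\nu,0]$, and let $P\subset I$. Put
\[V(P,I)=\{y\in\Sol\,:\,y_j=0\text{ for all }j\in I\setminus P\}.\]
An integer $m$ is \emph{admissible} for $(P,I)$ if there is a complex vector $(y_j)_{j\in I}$, supported in $P$, that has $\lambda(y)\neq0$ and satisfies \eqref{Equ:gen} with $X=m$ for every $k$ such that $[k-\nu,k]\subset I$.
\end{defi}

\begin{lemm}\label{Lem:special}
If more than $|P|$ integers are admissible for $(P,I)$, then $\lambda$ does not vanish identically on $V(P,I)$.
\end{lemm}

\begin{proof}
Let $M(X)$ be the matrix of the equations in the definition, in the unknowns $(y_j)_{j\in P}$. Its entries have degree at most $1$. A solution on $I$ extends uniquely to $\Z$, so the kernel of $M(X)$ is identified with $V(P,I)$. Let $\rho\leqslant|P|$ be the rank of $M(X)$, and choose a nonzero minor of size $\rho$.

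Suppose that $\lambda$ vanishes on the kernel. Then adding the row $\lambda$ to $M(X)$ leaves the rank equal to $\rho$. If $m$ is not a root of the chosen minor, then $M(m)$ has rank $\rho$, and the enlarged matrix has rank at most $\rho$ at $m$. So $\lambda$ vanishes on $\ker M(m)$, and $m$ is not admissible. The minor has at most $|P|$ roots, which proves the lemma.
\end{proof}

\begin{lemm}\label{Lem:descent}
Let $d\geqslant1$ and $\kappa_1,\ldots,\kappa_\nu\in\C^\times$. Let $V\subset\C(X)^\nu$ be a $\C(X)$-subspace that is stable under the map $(c_i(X))_i\mapsto(\kappa_ic_i(X-d))_i$. Then $V$ is spanned by constant vectors, each supported on a set of indices where $\kappa_i$ takes a single value.
\end{lemm}

\begin{proof}
Let $c$ be a vector in the reduced echelon basis of $V$, with pivot $i_0$. Comparing pivot coordinates shows that its image is $\kappa_{i_0}c$. Thus $\kappa_ic_i(X-d)=\kappa_{i_0}c_i(X)$ for every $i$. If $c_i\neq0$, the leading terms at infinity give $\kappa_i=\kappa_{i_0}$. Then $c_i$ is a periodic rational function, so it is constant.
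\end{proof}

We can now write down a basis of $\Sol$. For a root $z$ of $u$, of multiplicity $\mu_z$, put
\[R_z(X)=\sum_{e\in E}\frac{g_ez^e}{X-e}.\]

\begin{prop}\label{Pro:basis}
Let $z$ run over the roots of $u$, and let $\varphi$ run over $R_z$ and the monomials $X^i$ with $0\leqslant i\leqslant\mu_z-2$. The sequences
\[y^{z,\varphi}_j=z^{-j}\varphi(X+j)\]
form a basis of $\Sol$. They satisfy $Sy^{z,\varphi}=z^{-1}y^{z,\varphi}$, and $\lambda(y^{z,\varphi})=0$ when $\varphi$ is a monomial.
\end{prop}

\begin{proof}
Put $Y=X+k$. Up to the factor $z^{-k}$, the left side of \eqref{Equ:gen} for $y^{z,\varphi}$ is
\begin{equation}\label{Equ:check}
\sum_az^a\big(u_a(Y-a)-lv_a\big)\varphi(Y-a).
\end{equation}
We have $\sum_au_az^aa^i=0$ for $i\leqslant\mu_z-1$, and $\sum_av_az^aa^i=0$ for $i\leqslant\mu_z-2$. If $\varphi$ is one of the monomials, it follows that \eqref{Equ:check} and $\lambda(y^{z,\varphi})$ both vanish. If $\varphi=R_z$, we use
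\[u_a(Y-a)-lv_a=u_a(Y-a-e)+(u_ae-lv_a).\]
Then \eqref{Equ:check} becomes
\[u(z)g(z)+\sum_{c\in\Z}\frac{z^c}{Y-c}\sum_a\big(u_a(c-a)-lv_a\big)g_{c-a},\]
which is zero because $u(z)=0$ and \eqref{Equ:rec} holds. So all the sequences lie in $\Sol$. The formula for $Sy^{z,\varphi}$ is immediate.

There are $\sum_z\mu_z=\nu$ sequences, so it remains to prove that they are independent. Apply Lemma \ref{Lem:descent} with $d=1$ to the space of linear relations among them. This space is spanned by relations with constant coefficients that involve a single root $z$. Such a relation is trivial: at $j=0$, the function $R_z$ has a pole in $\C$, while the other functions are distinct monomials.
\end{proof}

\begin{coro}\label{Cor:invariant}
Let $d\geqslant1$, and let $V\subset\Sol$ be a subspace with $S^dV\subset V$ and $\lambda|_V\neq0$. Then there are $y\in V$ and $c\in\Z$ such that $y_j\neq0$ for every $j\in c+E+d\Z$.
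\end{coro}

\begin{proof}
We apply Lemma \ref{Lem:descent} to $V$, in the basis of Proposition \ref{Pro:basis}. One of the spanning vectors $y$ satisfies $\lambda(y)\neq0$. It has the form
\[y_j=\sum_zc_z\,z^{-j}R_z(X+j)+(\text{a polynomial in }X),\]
where the constants $c_z$ are not all zero, and all $z$ with $c_z\neq0$ have the same $d$-th power. The function $\psi(i)=\sum_zc_zz^i$ on $\Z$ is not identically zero, and its zero set is invariant under translation by $d$. Choose $i_0$ with $\psi(i_0)\neq0$. For $e\in E$, the residue of $y_j$ at $X=e-j$ is $g_e\psi(e-j)$. It is nonzero when $j\equiv e-i_0\pmod d$, so we can take $c=-i_0$.
\end{proof}

\section{Explicit estimate in terms of the degree}\label{Sec:explicit}

In this section we prove Theorem \ref{Thm:explicit}. We use Section \ref{Sec:generic} with $u=f$ and $v=\theta f$, so that $\nu=n$. The choice of popular differences below is the one in Szemer\'edi's cube lemma \cite{Szemeredi}.

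\begin{proof}[Proof of Theorem \ref{Thm:explicit}]
Put $N=ln$ and $Z=[0,N]\setminus E$. Suppose, for a contradiction, that $|Z|\geqslant8n^2l^{1-2^{-n}}$.

By Lemma \ref{Lem:gap}, each element of $Z$ can be written as $m+j$ with $m\in\supp f^{l+1}$ and $0\leqslant j<n$. So there are $j_0\in[0,n)$ and a set $M_0\subset[0,N)\cap\supp f^{l+1}$ such that $M_0+j_0\subset Z$ and $|M_0|\geqslant|Z|/n$. Put $\Omega_0=\{j_0\}$.

We construct sets $M_k\subset M_0$ and $\Omega_k$, for $0\leqslant k\leqslant n-1$, such that $M_k+\Omega_k\subset Z$ and such that $q_k=N/|M_k|$ satisfies
\begin{equation}\label{Equ:q}
8q_k\leqslant l^{\,2^{k-n}}\leqslant\sqrt l.
\end{equation}
This holds for $k=0$. Suppose that it holds for some $k<n-1$. Then $|M_k|\geqslant8n\sqrt l$. The differences between consecutive elements of $M_k$ have sum less than $N$, so fewer than $|M_k|/2$ of them exceed $2q_k$. At least $|M_k|/4$ of them are therefore at most $2q_k$. Hence some positive integer $d_k\leqslant2q_k$ occurs at least $|M_k|/(8q_k)$ times among them. Put
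\[M_{k+1}=\{m\in M_k\,:\,m+d_k\in M_k\},\qquad\Omega_{k+1}=\Omega_k\cup(\Omega_k+d_k).\]
Then $M_{k+1}+\Omega_{k+1}\subset Z$ and $8q_{k+1}\leqslant(8q_k)^2$, which completes the construction. Note that $d_k\leqslant\sqrt l/4$.

Let $V_k$ be the space of those $y\in\Sol$ that vanish on $\Omega_k$. It equals $V(I\setminus\Omega_k,I)$ for $I=[-n,\max\Omega_k]$. Every $m\in M_k$ is admissible for this pair, as the vector $(g_{m+j})_{j\in I}$ shows. By \eqref{Equ:q},
\[|I|\leqslant2n+n\sqrt l/4<8n\sqrt l\leqslant|M_k|.\]
Lemma \ref{Lem:special} now gives $\lambda|_{V_k}\neq0$ for all $k\leqslant n-1$.

For $k<n-1$ we have $V_{k+1}=\{y\in V_k:S^{d_k}y\in V_k\}$. Suppose that $V_{k+1}=V_k$. Then $V_k$ is stable under $S^{d_k}$. Since $d_k\leqslant\sqrt l$, Lemma \ref{Lem:classes} gives $E+d_k\Z=\Z$. By Corollary \ref{Cor:invariant}, the space $V_k$ contains a sequence with no zero entry, although all its elements vanish at $j_0$. This is impossible, so the chain $V_0\supset V_1\supset\cdots\supset V_{n-1}$ is strictly decreasing. As $\dim V_0=n-1$, we obtain $V_{n-1}=0$. This contradicts $\lambda|_{V_{n-1}}\neq0$.
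\end{proof}

\section{Upper bound for the reduced degree}\label{Sec:degree}

Theorem \ref{Thm:explicit} says nothing when $n$ is large compared with $l$. The next proposition deals with that case.

\begin{prop}\label{Pro:degree}
For every $\sigma\geqslant1$ there is an effectively computable integer $l_1(\sigma)$ such that, if $l\geqslant l_1(\sigma)$ and $|E|\leqslant\sigma l$, then $n\leqslant37\sigma^2$.
\end{prop}

\begin{proof}
We first fix some constants, all depending only on $\sigma$. Let $\tau$ be given by Proposition \ref{Pro:sparse}. Put $K=\lceil36\sigma\rceil$, $R=K(K+1)$ and $L_0=1$. For $i\geqslant0$, define successively
\[K_i=KRL_i,\qquad\Pi_i=2^{\tau^{2K_i+1}},\qquad h_i=4R(K+1)\Pi_i,\qquad L_{i+1}=L_i+2h_i.\]
We assume that $l>\max(K_R^2,\,3h_R,\,6R\,\Pi_RK_R)$.

Let $u$ and $v$ be given by Proposition \ref{Pro:sparse}, and use the notation of Section \ref{Sec:generic}. Put
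\[A=\supp u\cup\supp v,\qquad C=[-\nu,0],\qquad I_L=[-L\nu,L\nu]\quad(L\geqslant1).\]
Thus $\{0,\nu\}\subset A\subset[0,\nu]$ and $|A|\leqslant\tau$. We regard every set of integers as a graph, two integers being adjacent when their difference lies in $A-A$.

\smallskip
\emph{Step 1: base points.} Let $B=\lfloor ln/\nu\rfloor$. Since $\nu\leqslant2n$, we have $B\geqslant l/3$. The polynomial $ug$ has at most $\nu$ distinct roots, a nonzero constant term and degree $ln+\nu$. By Lemma \ref{Lem:gap}, each block $[b\nu,(b+1)\nu)$ with $0\leqslant b<B$ contains an element of $\supp(ug)$. We choose one in each block and call it a \emph{base point}.

An integer belongs to $m+I_L$ for at most $2L+1$ base points $m$. So the average of $|(E-m)\cap I_L|$ over the base points is at most $(2L+1)\sigma l/B\leqslant9\sigma L$. By Markov's inequality, at least $B/2$ base points $m$ satisfy
\begin{equation}\label{Equ:good}
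|(E-m)\cap I_1|\leqslant K\qquad\text{and}\qquad|(E-m)\cap I_{L_i}|\leqslant K_i\quad(1\leqslant i\leqslant R).
\end{equation}
We call these base points \emph{good}. For them the second inequality also holds when $i=0$.

\smallskip
\emph{Step 2: local patterns.} Let $m$ be a base point and $L\geqslant1$ an integer. We claim that
\begin{equation}\label{Equ:core}
\text{every connected component of }(E-m)\cap I_L\text{ meets }C.
\end{equation}
Let $e\in E$. If $e>m$, the coefficient of $g_e$ in \eqref{Equ:rec} for $k=e$ is $u_0e\neq0$. So $e$ has a neighbour in $E\cap[e-\nu,e)$. If $e<m-\nu$, the coefficient of $g_e$ for $k=e+\nu$ is $u_\nu(e-ln)\neq0$. So $e$ has a neighbour in $E\cap(e,e+\nu]$. Starting in $m+I_L$, these moves lead to $m+C$ without leaving $m+I_L$. This proves \eqref{Equ:core}.

The set $(E-m)\cap(-A)$ is nonempty, because $m\in\supp(ug)$, and its elements are pairwise adjacent. Let $P_L(m)$ be the component of $(E-m)\cap I_L$ that contains it. Put
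\[V_L(m)=V(P_L(m),I_L),\qquad a_L(m)=|P_L(m)\cap C|.\]
The indices that occur in any one equation \eqref{Equ:gen} are pairwise adjacent. So the restriction of $(g_{m+j})_j$ to $P_L(m)$, extended by zero, satisfies the equations on $I_L$ with $X=m$. The value of $\lambda$ on this vector is the coefficient of $x^m$ in $ug$. Hence
\begin{equation}\label{Equ:adm}
m\text{ is admissible for }(P_L(m),I_L).
\end{equation}

\smallskip
\emph{Step 3: a stable range of scales.} Let $m$ be good. An element of $\Sol$ is determined by its entries on $C$, so
\[\dim V_L(m)\leqslant a_L(m)\leqslant K.\]
For $L\leqslant L'$, the set $P_{L'}(m)\cap I_L$ is a union of components of $(E-m)\cap I_L$, and one of them is $P_L(m)$. Hence $a_L(m)\leqslant a_{L'}(m)$. If equality holds, then \eqref{Equ:core} gives $P_{L'}(m)\cap I_L=P_L(m)$, and so $V_{L'}(m)\subset V_L(m)$.

It follows that the integer $(K+1)a_L(m)-\dim V_L(m)$ is a nondecreasing function of $L$. It lies in $[1,R]$, and it determines both $a_L(m)$ and $\dim V_L(m)$. So it takes the same value at $L_i$ and $L_{i+1}$ for some $i<R$. For this $i$,
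\begin{equation}\label{Equ:stable}
P_{L_{i+1}}(m)\cap I_{L_i}=P_{L_i}(m),\qquad V_L(m)=V_{L_i}(m)\quad(L_i\leqslant L\leqslant L_{i+1}).
\end{equation}

Fix an index $i$ for which \eqref{Equ:stable} holds at $B/(2R)$ or more good base points. For such a point, $P_{L_i}(m)$ is connected, meets $-A$ and has at most $K_i$ elements. Each of its elements is therefore a sum of one element of $-A$ and $K_i$ elements of $A-A$. There are at most $\tau^{2K_i+1}$ such sums, so there are at most $\Pi_i$ possibilities for $P_{L_i}(m)$.

We thus find a set $M$ of at least $B/(2R\,\Pi_i)$ good base points that satisfy \eqref{Equ:stable} and have the same pattern $P_{L_i}(m)=P$. Put $V=V(P,I_{L_i})$. The assumption on $l$ gives $|M|>K_i\geqslant|P|$. By \eqref{Equ:adm} and Lemma \ref{Lem:special}, we have $\lambda|_V\neq0$.

\smallskip
\emph{Step 4: invariance under a translation.} Write $h=h_i$. Since $B\geqslant h$, the blocks can be grouped into at most $2B/h$ runs of at most $h$ consecutive blocks. One run contains at least $h/(4R\,\Pi_i)=K+1$ points of $M$. Let $m_0$ be the smallest of them.

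By \eqref{Equ:good} and \eqref{Equ:core}, the graph $E\cap(m_0+I_h)$ has at most $K$ components. For each of these points $m$, it contains the nonempty connected set $E\cap(m-A)$. So there are two points $m$ and $m'=m+d$ of $M$ in this run, with $0<d<h\nu$, such that $E\cap(m-A)$ and $E\cap(m'-A)$ lie in the same component.

Put $L=L_i+h$. The intervals $m_0+I_h$ and $m+I_L$ are both contained in $m'+I_{L_{i+1}}$. Therefore
\[P_L(m)-d\subset P_{L_{i+1}}(m').\]
Let $y\in V$, and let $j\in I_{L_i}$ satisfy $(S^dy)_j\neq0$. Then $y_{j+d}\neq0$ and $j+d\in I_L$. By \eqref{Equ:stable} we have $V=V_L(m)$, so $j+d\in P_L(m)$. Using \eqref{Equ:stable} for $m'$, we obtain
\[j\in P_{L_{i+1}}(m')\cap I_{L_i}=P.\]
This shows that $S^dV\subset V$.

\smallskip
\emph{Step 5: conclusion.} By Corollary \ref{Cor:invariant}, there are $y\in V$ and $c\in\Z$ such that $y_j\neq0$ for all $j\in c+E+d\Z$. We have $V=V_{L_{i+1}}(m)$ and $[0,d)\subset I_{L_{i+1}}$. So \eqref{Equ:good} shows that $y$ has at most $K_R<\sqrt l$ nonzero entries in $[0,d)$. Hence $E$ meets fewer than $\sqrt l$ classes modulo $d$. By Lemma \ref{Lem:classes}, it meets all of them.

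Thus $y$ has no zero entry, and $P=I_{L_i}$. In particular $C\subset E-m$, so $\nu<K$ by \eqref{Equ:good}. Finally, $g$ has at most $\nu$ distinct roots, and Lemma \ref{Lem:gap} gives
\[ln\leqslant(|E|-1)\,\nu\leqslant\sigma lK.\]
Therefore $n\leqslant\sigma K\leqslant37\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:inverse}]
Suppose that $l\geqslant l_1(\sigma)$ and $T(f^l)\leqslant\sigma l$. Put $n_0=37\sigma^2$. Proposition \ref{Pro:degree} gives $n\leqslant n_0$, and Theorem \ref{Thm:explicit} then gives
\[n\leqslant\sigma+8n_0^2\,l^{-2^{-n_0}}.\]
When $l$ is large in terms of $\sigma$, the right side is less than $\lfloor\sigma\rfloor+1$. Hence $n\leqslant\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The polynomial $1+x+\cdots+x^{t-1}$ gives the upper bound. Let $l\geqslant\max(2,l_0(t-\frac12))$, and let $f$ be a polynomial with $t$ terms that attains $Q_l(t)$. Then
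\[T(f^l)\leqslant(t-1)l+1\leqslant(t-\tfrac12)l.\]
Theorem \ref{Thm:inverse} gives $n(f)\leqslant t-1$. So $n(f)=t-1$, and $\supp f$ is an arithmetic progression. The lower bound is now Theorem \ref{Thm:explicit} with $n=t-1$.
\end{proof}

Theorem \ref{Thm:inverse} extends to any number of variables, with the same threshold.

\begin{coro}
Let $\sigma\geqslant1$ and $l\geqslant l_0(\sigma)$. Let $F$ be a Laurent polynomial in $x_1,\ldots,x_r$ over a field of characteristic zero. If $F^l$ has at most $\sigma l$ terms, then $F=x^ap(x^b)$ for some $a,b\in\Z^r$ and some polynomial $p$ in one variable of degree at most $\sigma$.
\end{coro}

\begin{proof}
We may assume that $F$ has at least two terms. If its support lies on a line, the assertion is Theorem \ref{Thm:inverse}. Otherwise the support contains affinely independent points $a_0,a_1,a_2$. Choose a linear form $\phi:\Z^r\to\Z$ that is injective on the support and satisfies
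\[|\phi(a_2-a_0)|>\sigma\,|\phi(a_1-a_0)|.\]
Up to a monomial factor, the substitution $x^a\mapsto x^{\phi(a)}$ sends $F$ to a polynomial $f$ in one variable with $n(f)>\sigma$. It does not increase the number of terms of the $l$-th power. This contradicts Theorem \ref{Thm:inverse}.
\end{proof}

\begin{rema}
The lemma of Haj\'os uses only a root of high multiplicity, whereas Theorem \ref{Thm:inverse} needs an exact power. For $d\geqslant2$, the polynomial $(1-x^d)^l(1-x)$ has $2l+2$ terms, and all its roots have multiplicity at least $l$. Its reduced degree is $dl+1$, which is not bounded by a fixed multiple of $l$ as $d$ varies. The hypothesis on the characteristic is also necessary, since $T(f^l)=T(f)$ in characteristic $p$ whenever $l$ is a power of $p$.
\end{rema}

\begin{rema}
The value of $l_0(\sigma)$ given by the proof is a tower of exponentials, and we have not tried to optimize it. It cannot be independent of $\sigma$, because of the examples of \cite{CD}.
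\end{rema}

\end{document}
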